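\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}

\begin{document}

\title[A short proof of the very good property]{A short proof of the very good property for parabolic bundles over $\mathbb{P}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beilinson and Drinfeld call a smooth stack ``very good'' if its points with large automorphism groups have high codimension. Soibelman proved that, once scalar automorphisms are discounted, the moduli stack of parabolic bundles over $\PP$ has this property whenever the dimension vector lies in the fundamental region and has positive defect. We give a short, self-contained proof of his theorem. It consists of one tangent space estimate on an ordinary variety and one sum-of-squares identity.
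\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Very Good Stacks}
We work over $\CC$. Let $\mathcal{Y}$ be a smooth equidimensional stack, and let $\mathcal{Y}^e$ be the locus of points whose automorphism group has dimension $e$. Following Beilinson and Drinfeld \cite{BD}, one says that $\mathcal{Y}$ is \textit{very good} if $\codim \mathcal{Y}^e>e$ for all $e>0$. For a stack of vector bundles the scalar automorphisms rule this out. Soibelman \cite{So1} therefore calls $\mathcal{Y}$ \textit{almost very good} if
$$
\codim \mathcal{Y}^e>e-e_0 \quad\text{for all } e>e_0,
$$
where $e_0$ is the least dimension of an automorphism group of a point of $\mathcal{Y}$.

\subsection{The Theorem for Moduli of Parabolic Bundles}
Fix distinct points $D=(x_1,\dots,x_k)$ of $\PP$ and positive integers $w=(w_1,\dots,w_k)$. A \textit{parabolic structure} $\ell$ of weight type $(D,w)$ on a vector bundle $E$ over $\PP$ is a choice of flags
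$$
E|_{x_i}=\ell_{i0}\supseteq \ell_{i1}\supseteq\dots\supseteq \ell_{iw_i}=0, \qquad 1\le i\le k.
$$
The \textit{parabolic bundle} $(E,\ell)$ has \textit{dimension vector} $\alpha=(\alpha_0,\alpha_{ij})$, where $\alpha_0=\rk E$ and $\alpha_{ij}=\dim\ell_{ij}$. Thus $\alpha_{i0}=\alpha_0$ and $\alpha_{iw_i}=0$. In this paper, ``dimension vector'' always means the dimension vector of a parabolic bundle of positive rank. We write $Fl(\alpha)$ for the variety of parabolic structures with dimension vector $\alpha$ on a given bundle of rank $\alpha_0$. It is a product of $k$ partial flag varieties.

The \textit{Tits form} and the \textit{defect} of $\alpha$ are
$$
q(\alpha)=\alpha_0^2+\sum_{i=1}^k\sum_{j=1}^{w_i-1}\bigl(\alpha_{ij}^2-\alpha_{i,j-1}\alpha_{ij}\bigr),
\qquad
\delta(\alpha)=-2\alpha_0+\sum_{i=1}^k\alpha_{i1}.
$$
The \textit{fundamental region} is cut out by the inequalities $\delta(\alpha)\ge0$ and
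$$
\alpha_{i,j-1}-2\alpha_{ij}+\alpha_{i,j+1}\ge 0, \qquad 1\le i\le k,\quad 1\le j\le w_i-1.
$$
Let $\Bun_{D,w,\alpha}(\PP)$ be the moduli stack of parabolic bundles, of all degrees, with weight type $(D,w)$ and dimension vector $\alpha$. Our aim is to reprove the main result of \cite{So1}.

\begin{thm}[{\cite[Theorem 1.2.1]{So1}}]
\label{main}
Suppose that $\alpha$ lies in the fundamental region and that $\delta(\alpha)>0$. Then $\Bun_{D,w,\alpha}(\PP)$ is almost very good, with $e_0=1$. That is, for each $e\ge2$, the parabolic bundles with an $e$-dimensional automorphism group have codimension at least $e$.
\end{thm}

The parabolic bundles with trivial underlying bundle form the open substack $\mathrm{GL}(\alpha_0)\backslash Fl(\alpha)$. As in \cite{So1}, this gives the following special case.

\begin{cor}
Under the same hypotheses, $\mathrm{PGL}(\alpha_0)\backslash Fl(\alpha)$ is very good.
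\end{cor}

Soibelman applies these results to the Deligne-Simpson problem. We refer to \cite{So1} for the applications.

\subsection{Earlier Work}
The proof in \cite{So1} is modeled on arguments of Kac \cite{Kac} and Crawley-Boevey \cite{CB} for quivers. One bounds the dimension of the space of bundles with an endomorphism in terms of a decomposition of $\alpha$, and then proves an inequality for the Tits form. We keep this division into two steps and simplify both.

For the first step, \cite{So1} passes to the inertia stack, splits an endomorphism into generalized eigenspaces, and treats nilpotent endomorphisms by induction on the rank. The inductive step compares the fibers of two auxiliary stacks, using two hypercohomology computations and Serre duality. The same argument is carried out in every genus in \cite{So2}. The dimension of the stack of nilpotent endomorphisms was also computed by Biswas, Dhillon and Hoffmann \cite[Corollary 6.2]{BDH} for coherent sheaves on a curve, and by Dhillon and Valluri \cite[Theorem 5.12]{DV} on a root stack. The latter work, which uses deformation theory and filtered derived categories, is the closest in spirit to ours. Stratifications by Jordan type go back to Laumon \cite{La}, and also appear in \cite{Sch} and \cite{FSS}.

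We fix the underlying vector bundle $E$, so that the pairs to be counted form a variety. We then filter $E$ by the kernels of the partial products of the whole minimal polynomial, which treats all endomorphisms at once. The tangent space at a general point embeds in the sections of a single sheaf, and this sheaf is a quotient of $\mathscr{E}nd(E)$ away from finitely many points. Riemann-Roch then gives the bound. No induction on the rank, auxiliary stack, hypercohomology or Serre duality is needed. The linear algebra involved, Lemma \ref{torsion}, is a form of the classical fact that every matrix admits a polarization (see \cite{OW}). We include its short proof.

For the second step, \cite{So1} determines the signature of $q$, examines several cases, and inducts on the number of summands (compare \cite[Section 8]{CB} for general quivers). We use instead the identity behind Milne's inequality \cite{Mi}. Bounding the Tits form on the fundamental region by a sum of squares is an idea of Kac \cite{Kac}. Here the identity is written in terms of the multiplicities of the flags, where it also yields the required strict inequality.

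\subsection{Plan}
The second section contains the inequality for the Tits form. The third section contains the tangent space estimate and ends with the proof of Theorem \ref{main}. We use none of the results quoted in the preceding subsection.

\section{The Tits Form}

\subsection{Outline}
The goal of this section is the following inequality.

\begin{prp}
\label{tits}
Suppose that $\alpha$ lies in the fundamental region and that $\delta(\alpha)>0$. If $\alpha=\beta^{(1)}+\dots+\beta^{(r)}$ is a sum of $r\ge2$ dimension vectors, then
$$
\sum_{a=1}^r q(\beta^{(a)})\ge q(\alpha)+r.
$$
\end{prp}

We first rewrite $q$ and $\delta$ in terms of multiplicities. We then treat two summands, and the general case follows by addition.

\subsection{Multiplicities}
Put $n=\alpha_0$. The \textit{multiplicities} of $\alpha$ are the nonnegative integers $m_{ij}=\alpha_{i,j-1}-\alpha_{ij}$, where $1\le j\le w_i$. For each $i$ they add up to $n$. Since $\dim Fl(\alpha)=\sum_{i,j}m_{ij}\alpha_{ij}$, we have
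\begin{equation}
\label{qflag}
q(\alpha)=n^2-\dim Fl(\alpha)=n^2-\frac12\sum_i\Bigl(n^2-\sum_j m_{ij}^2\Bigr).
\end{equation}
Moreover $\delta(\alpha)=(k-2)n-\sum_i m_{i1}$, and in the fundamental region $m_{ij}\le m_{i1}$ for all $i$ and $j$.

Let $(\beta,\gamma)=q(\beta+\gamma)-q(\beta)-q(\gamma)$ be the bilinear form attached to $q$. If $\beta,\gamma$ have ranks $b,c$ and multiplicities $b_{ij},c_{ij}$, then \eqref{qflag} gives
\begin{equation}
\label{bilinear}
-(\beta,\gamma)=(k-2)bc-\sum_{i,j}b_{ij}c_{ij}.
\end{equation}

\subsection{The inequality}

\begin{lmm}
\label{two}
Let $\alpha$ be as in Proposition \ref{tits}. If $\alpha=\beta+\gamma$ is a sum of two dimension vectors, then $-(\beta,\gamma)\ge2$.
\end{lmm}

\begin{proof}
We may assume $b\le c$. Suppose first that $b=1$. For each $i$, one of the $b_{ij}$ equals $1$ and the others vanish, so $\sum_j b_{ij}c_{ij}\le m_{i1}-1$. By \eqref{bilinear},
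$$
-(\beta,\gamma)\ge(k-2)(n-1)-\sum_i(m_{i1}-1)=\delta(\alpha)+2.
$$

Now suppose that $b\ge2$. Since $n=b+c$ and $m_{ij}=b_{ij}+c_{ij}$, we have
$$
n^2b_{ij}c_{ij}+(c\,b_{ij}-b\,c_{ij})^2=m_{ij}(c^2b_{ij}+b^2c_{ij})\le m_{i1}(c^2b_{ij}+b^2c_{ij}).
$$
The sum of the last expression over $j$ is $m_{i1}nbc$. Hence \eqref{bilinear} gives
$$
-(\beta,\gamma)\ge\delta(\alpha)\,\frac{bc}{n}+\frac1{n^2}\sum_{i,j}(c\,b_{ij}-b\,c_{ij})^2.
$$
Here $bc\ge n$, with equality only if $b=c=2$. So the right side is at least $1$, and it exceeds $1$ if $\beta\ne\gamma$. As $(\beta,\gamma)$ is an integer, this settles the case $\beta\neq\gamma$. If $\beta=\gamma$, then the positive integer $-(\beta,\gamma)=-2q(\beta)$ is even.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tits}]
By bilinearity and Lemma \ref{two},
\[
2\sum_a q(\beta^{(a)})-2q(\alpha)=-\sum_a(\beta^{(a)},\alpha-\beta^{(a)})\ge2r. \qedhere
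\]
\end{proof}

\section{Endomorphisms of Parabolic Bundles}

\subsection{Outline}
Let $\alpha$ be any dimension vector, and fix a vector bundle $E$ of rank $n=\alpha_0$ over $\PP$. Each element of the finite-dimensional algebra $\End(E)$ has a minimal polynomial in $\CC[t]$. For $\lambda=(\lambda_1,\dots,\lambda_r)\in\CC^r$, with repetitions allowed, let
$$
Y_\lambda\subset\End(E)\times Fl(\alpha)
$$
be the set of pairs $(f,\ell)$ such that $f$ preserves $\ell$ and has minimal polynomial $(t-\lambda_1)\cdots(t-\lambda_r)$. The last condition says that $\prod_a(f-\lambda_a)=0$ and that $1,f,\dots,f^{r-1}$ are linearly independent. So the conditions are locally closed in $(f,\ell,\lambda)$. We give $Y_\lambda$ its reduced structure. The key estimate is the following.

\begin{thm}
\label{key}
If $Y_\lambda$ is nonempty, then there is a decomposition of $\alpha$ into $r$ dimension vectors $\beta^{(1)},\dots,\beta^{(r)}$ such that
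$$
\dim Y_\lambda\le\dim\End(E)-\sum_{a=1}^r q(\beta^{(a)}).
$$
\end{thm}

To each point of $Y_\lambda$ we will attach a decomposition of $\alpha$ and a coherent sheaf $\sT$ on $\PP$. We bound $h^0(\sT)$, and then embed the tangent space at a general point in $H^0(\PP,\sT)$.

We will twice use the standard fact that any two flags in a vector space have a common \textit{adapted} basis, that is, a basis such that each member of either flag is spanned by a part of it. In particular, the dimensions of the pairwise intersections determine a pair of flags up to the action of the general linear group.

\subsection{The kernel filtration}
Let $(f,\ell)\in Y_\lambda$. Put $K_0=0$ and
$$
K_a=\ker\bigl((f-\lambda_1)\cdots(f-\lambda_a)\bigr)\subset E,\qquad 1\le a\le r.
$$
Each $K_a$ is a subbundle, because $E/K_a$ embeds in $E$. We have $K_{a-1}\subset K_a$, $K_r=E$, and
\begin{equation}
\label{preimage}
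K_a=(f-\lambda_a)^{-1}(K_{a-1}).
\end{equation}
The bundle $G_a=K_a/K_{a-1}$ is nonzero. Indeed, $(f-\lambda_{a+1})\cdots(f-\lambda_r)$ maps $E$ into $K_a$, so if $K_a=K_{a-1}$, then the factor $t-\lambda_a$ could be dropped from the minimal polynomial. The images of the spaces $\ell_{ij}\cap K_a|_{x_i}$ form a parabolic structure on $G_a$. Let $\beta^{(a)}$ be its dimension vector. Then $\alpha=\sum_a\beta^{(a)}$.

Write $\sE=\mathscr{E}nd(E)$. Let $\sP\subset\sE$ be the sheaf of endomorphisms that preserve $\ell$ and every $K_a$. Let $\sN\subset\sP$ consist of those that induce zero on every $G_a$. Since $f$ is a section of $\sP$ that acts on $G_a$ by the scalar $\lambda_a$, we have $[\sP,f]\subset\sN$.

\begin{lmm}
\label{euler}
We have $\chi(\sP/\sN)=\sum_a q(\beta^{(a)})$.
\end{lmm}

\begin{proof}
Choose a basis of $E|_{x_i}$ adapted to both $K_\bullet|_{x_i}$ and $\ell_{i\bullet}$, and extend it to a local frame of $E$ adapted to $K_\bullet$. This shows that, locally on $\PP$, the filtration $K_\bullet$ splits compatibly with the parabolic structures. Hence $\sP/\sN$ is the direct sum of the sheaves of parabolic endomorphisms of the $G_a$. The $a$-th summand has colength $\dim Fl(\beta^{(a)})$ in the bundle $\mathscr{E}nd(G_a)$, which has degree zero. By Riemann-Roch and \eqref{qflag}, its Euler characteristic is $(\rk G_a)^2-\dim Fl(\beta^{(a)})=q(\beta^{(a)})$.
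\end{proof}

\begin{lmm}
\label{torsion}
The sheaf $\sN/[\sP,f]$ is torsion.
\end{lmm}

\begin{proof}
We work over the function field of $\PP$. Let $\mathfrak{n}\subset\mathfrak{p}\subset\mathfrak{g}$ be the generic fibers of $\sN\subset\sP\subset\sE$. Then $\mathfrak{p}$ and $\mathfrak{n}$ consist of the block triangular and the strictly block triangular matrices for the flag $K_\bullet$. So $\mathfrak{p}^\perp=\mathfrak{n}$ for the trace form on $\mathfrak{g}$.

Let $v\in[\mathfrak{p},f]^\perp$. The identity $\tr(u[f,v])=\tr(v[u,f])$ shows that $[f,v]\in\mathfrak{p}^\perp=\mathfrak{n}$. If $v$ preserves $K_{a-1}$, then for $s\in K_a$ we get
$$
(f-\lambda_a)vs=v(f-\lambda_a)s+[f,v]s\in K_{a-1},
$$
and so $vs\in K_a$ by \eqref{preimage}. Starting from $K_0=0$, we find that $v\in\mathfrak{p}$. Thus $[\mathfrak{p},f]^\perp\subset\mathfrak{p}$, which means that $[\mathfrak{p},f]\supset\mathfrak{n}$.
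\end{proof}

\subsection{The tangent space estimate}
Since $[\sP,f]\subset\sN$, there is a surjection
$$
\sE\oplus(\sE/\sP)\longrightarrow\sE/\sN,\qquad (g,\bar u)\longmapsto g-[u,f].
$$
Let $\sT$ be its kernel.

\begin{lmm}
\label{sections}
We have $h^0(\sT)\le\dim\End(E)-\sum_a q(\beta^{(a)})$.
\end{lmm}

\begin{proof}
By the definition of $\sT$, we have $\chi(\sT)=\chi(\sE)-\chi(\sP/\sN)$. Consider the morphism
$$
\sE\longrightarrow\sT,\qquad u\longmapsto([u,f],\bar u).
$$
Its image and $\sN\oplus0$ together generate $\sT$, and they intersect in $[\sP,f]\oplus0$. So its cokernel is $\sN/[\sP,f]$, which is torsion by Lemma \ref{torsion}. On a curve, $H^1$ is right exact and vanishes on torsion sheaves. Therefore $h^1(\sT)\le h^1(\sE)$, and
$$
h^0(\sT)=\chi(\sT)+h^1(\sT)\le h^0(\sE)-\chi(\sP/\sN).
$$
It remains to apply Lemma \ref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
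Let $S$ be an irreducible component of $Y_\lambda$ of largest dimension, with its reduced structure. By Lemma \ref{sections}, it is enough to embed the Zariski tangent space at one point of $S$ in the corresponding space $H^0(\PP,\sT)$. We are free to replace $S$ by a nonempty open subset.

We first arrange that the kernel filtration varies in a family. Let $E_S$ be the pullback of $E$ to $S\times\PP$, and let $f_S$ be its tautological endomorphism. By generic flatness, we may assume that the cokernel of each $(f_S-\lambda_1)\cdots(f_S-\lambda_a)$ is flat over $S$. The image and the kernel of this map are then flat over $S$ and commute with base change. The image is locally free on every fiber, being a subsheaf of $E$ there, and hence it is locally free. Thus the $K_a$ fit together into subbundles of $E_S$. Shrinking $S$ again, we may assume that the numbers $\dim(\ell_{ij}\cap K_a|_{x_i})$ are constant. Then the pair of flags $(K_\bullet|_{x_i},\ell_{i\bullet})$ defines a morphism from $S$ to a single orbit of $\mathrm{GL}(E|_{x_i})$.

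Now fix $(f,\ell)\in S$. A tangent vector $\xi$ at this point gives deformations $f+\varepsilon g$, $\ell^\varepsilon$ and $K^\varepsilon_\bullet$ over $\CC[\varepsilon]/(\varepsilon^2)$, where $g\in\End(E)$. We claim that, locally on $\PP$, there is a section $u$ of $\sE$ with
\begin{equation}
\label{move}
K_\bullet^\varepsilon=(1+\varepsilon u)K_\bullet,\qquad \ell^\varepsilon=(1+\varepsilon u)\ell.
\end{equation}
To get the first equality, lift a local frame $(s_p)$ adapted to $K_\bullet$ to a frame $(s_p^\varepsilon)$ adapted to $K^\varepsilon_\bullet$, and define $u$ by $s_p^\varepsilon=(1+\varepsilon u)s_p$. The second equality is a condition only at the points $x_i$. There the pair of flags moves within its orbit, so its deformation is induced by $1+\varepsilon u_i$ for some $u_i\in\End(E|_{x_i})$. The difference $u_i-u(x_i)$ preserves $K_\bullet|_{x_i}$, so it extends to a local endomorphism that preserves $K_\bullet$. Adding this endomorphism to $u$ proves the claim.

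Condition \eqref{move} determines $u$ modulo $\sP$. The local sections $u$ therefore glue to a global section $\bar u$ of $\sE/\sP$, which depends linearly on $\xi$. The endomorphism $f+\varepsilon g$ preserves $\ell^\varepsilon$ and $K_\bullet^\varepsilon$, and it acts on $K_a^\varepsilon/K_{a-1}^\varepsilon$ by $\lambda_a$. Hence its conjugate
$$
(1+\varepsilon u)^{-1}(f+\varepsilon g)(1+\varepsilon u)=f+\varepsilon\bigl(g-[u,f]\bigr)
$$
preserves $\ell$ and $K_\bullet$, and acts on $G_a$ by $\lambda_a$. This says that $g-[u,f]$ is a section of $\sN$. So $\xi\mapsto(g,\bar u)$ is a linear map from the tangent space to $H^0(\PP,\sT)$. It is injective, because $g$ and $\bar u$ determine the pair $(f+\varepsilon g,\ell^\varepsilon)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Fix $e\ge2$ and a bundle $E$ of rank $n$. Let $Z\subset Fl(\alpha)$ be the locally closed set of those $\ell$ for which $\dim\Aut(E,\ell)=e$, or equivalently $\dim\End(E,\ell)=e$. Suppose that $Z$ is nonempty. Since $e\ge 2$, the pairs $(f,\ell)$ with $\ell\in Z$ and $f$ a nonscalar endomorphism of $(E,\ell)$ form a variety of dimension $\dim Z+e$. Each such pair lies in some $Y_\lambda$ with $\lambda\in\CC^r$ and $2\le r\le n$. For these $\lambda$, Theorem \ref{key} and Proposition \ref{tits} give
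$$
\dim Y_\lambda\le\dim\End(E)-q(\alpha)-r.
$$
Letting $\lambda$ vary in $\CC^r$ adds at most $r$ to the dimension. Consequently
\begin{equation}
\label{final}
\dim Z+e\le\dim\End(E)-q(\alpha).
\end{equation}

It remains to restate this in terms of the stack. The stack of rank $n$ vector bundles over $\PP$ is smooth of pure dimension $-n^2$, and $\Bun_{D,w,\alpha}(\PP)$ is a bundle over it with fiber $Fl(\alpha)$. By \eqref{qflag}, $\Bun_{D,w,\alpha}(\PP)$ is smooth of pure dimension $-q(\alpha)$. Every vector bundle over $\PP$ is a direct sum of line bundles \cite{Gr}, so the isomorphism class of $E$ defines a locally finite stratification of $\Bun_{D,w,\alpha}(\PP)$, with strata $\Aut(E)\backslash Fl(\alpha)$. In such a stratum, the points with an $e$-dimensional automorphism group form the substack $\Aut(E)\backslash Z$. By \eqref{final}, its dimension is
$$
\dim Z-\dim\End(E)\le-q(\alpha)-e.
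$$
Thus, for every $e\ge2$, the locus of such points has codimension at least $e$ in $\Bun_{D,w,\alpha}(\PP)$. In particular, these loci do not cover the stack. As every automorphism group contains the scalars, $e_0=1$, and the stack is almost very good.
\end{proof}

\begin{rmk}
The hypotheses on $\alpha$ enter only through Lemma \ref{two}, whose proof does not depend on the order of the multiplicities. The conclusion of Theorem \ref{main} therefore holds for every dimension vector with $\sum_i\max_j m_{ij}<(k-2)n$.
\end{rmk}

\end{document}
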